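\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{cor}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cd}{\check d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Smooth Demand from Non-Convex Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a market respond smoothly to prices when the consumers in it do not? Debreu suggested in 1972 that a suitably diffuse population with non-convex preferences should have a mean demand function, and perhaps a continuously differentiable one. General results on continuity followed, but differentiability was obtained only for special distributions or away from exceptional prices. This paper settles the differentiability question for smooth finite-dimensional families of utility functions. If the taste parameters can move utility independently at any $m+1$ optimal bundles, counted with multiplicity, then mean demand is of class $C^{m-1,1}$, and it need not be of class $C^m$. Moreover, for every $r$, a generic family with enough parameters has $C^r$ mean demand, at all prices and for every smooth, compactly supported density of tastes. The number of parameters that suffices is explicit, and more than $2r$ are necessary. The proofs require no classification of the singularities of individual demand.
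\end{abstract}

\section{Introduction}

People do not always adjust their consumption a little at a time. A small rise in the price of fuel may leave one household's plans almost unchanged and lead another to give up its car. When preferences are not convex, demand jumps. Yet economists routinely differentiate market demand, whether to compute an elasticity or to show that an equilibrium is locally unique.

The traditional justification is that different people jump at different prices, so that the jumps disappear in a large population. \citet{debreu} turned this into a mathematical problem. He suggested that a suitably diffused distribution of characteristics should give a single-valued total demand, possibly even one of class $C^1$.

\begin{description}
\item[The Smoothing Problem]~\\
Under what general conditions on the dispersion of non-convex preferences is mean demand continuously differentiable? Is this the typical case?
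\end{description}

Continuity is well understood. \citet{sondermann} studied utility functions indexed by a finite-dimensional taste parameter. He showed that mean demand is continuous if the parameter has a density and can break, to first order, any tie between two bundles. Further results of this kind are due to \citet{araujo}, \citet{ddta}, \citet{hildenbrand} and \citet{allen}.

Differentiability has been harder. \citet{ddtb} obtained it at almost all prices by averaging over wealth. The closest earlier result is that of \citet{ddtc}, who obtained $C^1$ mean demand for `price-dispersed' preferences. There, tastes are spread along the orbits of the group that rescales commodities, so a change in prices can be traded exactly for a change in tastes. A general family has no such symmetry. As far as I know, there has been no counterpart of Sondermann's theorem for differentiability, and no proof that differentiability is generic.\footnote{\citet{trockel} surveys this literature. When there are only finitely many alternatives, related regularity results are known in semi-discrete optimal transport; see \citet{kmt}.}

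A small example shows why breaking ties between pairs is not enough. Suppose three alternatives have utilities $-a$, $t$ and $a$, where $t$ depends on prices and the taste parameter $a$ has a smooth density $\rho$ with $\rho(0)>0$. Every tie is broken by changing $a$. But the share choosing the middle alternative is zero for $t\le0$ and about $2\rho(0)t$ for small $t>0$, so it has a kink. If a second, independent parameter with a smooth density is added to the middle utility, the kink disappears.

This suggests that each further derivative requires control over ties among one more alternative. With divisible goods, however, optimal bundles can merge, split, reach the boundary, or fill a continuum, and no finite list of local models covers the possibilities.

I show that the suggestion is nevertheless correct, provided that bundles are counted with multiplicity. I then show that generic families with enough parameters have differentiable mean demand, although they may violate the multiplicity condition at some points. The argument rests on the following observation. A price change cannot in general be imitated by a change in tastes on the whole budget set, but it can be imitated to first order on a few bundles, and each derivative of mean demand involves only a few bundles at a time.

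Sections \ref{s:setup} and \ref{s:disp} give the model and the dispersion condition. Sections \ref{s:dispersed} and \ref{s:generic} state the main results. Sections \ref{s:obj1} and \ref{s:obj2} take up two worries about the hypotheses, and section \ref{s:other} draws two consequences. The appendix contains the proofs.

\section{Formal setup}\label{s:setup}

There are $\ell\ge2$ goods, and tastes are indexed by $a\in\R^k$. `Smooth' means $C^\infty$. A \emph{family} is a smooth function $u\colon\R^\ell\times\R^k\to\R$, where $u(x,a)$ is the utility of bundle $x$ to type $a$. It is \emph{increasing} if $\partial u/\partial x_i>0$ on $\R^\ell_+\times\R^k$ for every $i$. No convexity is assumed.

Until section \ref{s:obj2}, everyone has wealth $1$. At prices $p\in\R^\ell_{++}$, a bundle is \emph{optimal} for type $a$ if it maximizes $u(\cdot,a)$ on $\{x\in\R^\ell_+:p\cdot x=1\}$. For increasing families this is the usual notion. Corner solutions are allowed.

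A \emph{density} is a smooth, compactly supported probability density $\rho$ on $\R^k$. Mean demand is \emph{defined} at $p$ if $\rho$-almost every type has a unique optimal bundle $x^*(p,a)$. It is then
\[
F(p)=\int x^*(p,a)\rho(a)\,da .
\]
A function is of class $C^{r,1}$ if it is $C^r$ and its derivatives of order $r$ are locally Lipschitz.

\section{Dispersion}\label{s:disp}

Up to an additive constant, a small change in tastes changes utility in the direction of a function
\begin{equation}\label{e:span}
x\longmapsto c_0+\sum_{l=1}^k c_l\frac{\partial u}{\partial a_l}(x,a).
\end{equation}
The following condition asks that there be enough such functions. Let $m\ge1$ be an integer.

\begin{description}
\item[Dispersion of Order $m$]~\\
The family $u$ is \emph{$m$-dispersed at $(p,a)$} if the following holds for all distinct optimal bundles $x^1,\dots,x^q$ and all positive integers $m_1,\dots,m_q$ with sum $m+1$. By a choice of $c$, the restriction of \eqref{e:span} to the hyperplane $p\cdot x=1$ can be given any prescribed Taylor polynomials of degrees $m_1-1,\dots,m_q-1$ at $x^1,\dots,x^q$.
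\end{description}

For $m=1$ this says two things. First, $\nabla_a u$ takes different values at different optimal bundles, which is a condition of Sondermann's type. Second, the derivative of $\nabla_a u$ along the budget hyperplane is injective at each optimal bundle, which is the same condition for two bundles that have merged. For general $m$, the case in which all $m_i=1$ says that the values of $\nabla_a u$ at any $m+1$ optimal bundles are affinely independent.\footnote{The condition concerns a utility representation. Since demand depends only on preferences, it is enough that some smooth representation satisfies it.}

\section{Dispersed families}\label{s:dispersed}

\subsection{What dispersion gives}

\begin{restatable}{thm}{MainThm}\label{t:main}
Suppose $u$ is $m$-dispersed at $(p_0,a)$ for every $a$ in the support of the density $\rho$. Then mean demand is defined and of class $C^{m-1,1}$ in a neighbourhood of $p_0$.
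\end{restatable}

Thus dispersion of order $1$ makes mean demand Lipschitz, and dispersion of order $2$ makes it continuously differentiable. Nothing is assumed about how many optimal bundles there are or how degenerate they are.

The proof replaces exact maximization by logit choice with precision $\beta$. It writes the $m$th price derivatives of mean demand as averages over at most $m+1$ independent choices by the same consumer. These averages are controlled by minors of the Hessian of a convex function, whose integrals stay bounded as $\beta\to\infty$.\footnote{The tools are classical: the differential forms that \citet{whitney} associates with a partition of unity, the interpolation operator of \citet{kergin}, and the standard bound on Hessian measures of convex functions \citep[see][]{ch}. Kergin interpolation has been used to handle colliding zeros of random fields by \citet{gs} and \citet{al}. Multiple maxima also appear in the derivative formulas of \citet[ch.~7]{aw} for the law of a Gaussian maximum.}

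\subsection{What it does not give}

The conclusion of Theorem \ref{t:main} cannot be improved, for any $m$.

\begin{restatable}{thm}{SharpThm}\label{t:sharp}
For every $m\ge1$ there are an increasing family with $\ell=2$ and $k=m$, a density, and a price vector $p_0$ that satisfy the hypothesis of Theorem \ref{t:main}, but for which mean demand is not $C^m$ in any neighbourhood of $p_0$.
\end{restatable}

The obstruction is a tie among $m+2$ bundles, as in the example in the introduction.

\section{Generic families}\label{s:generic}

Give the set of increasing families the topology of locally uniform convergence of every derivative. It is a $G_\delta$ subset of a Fr\'echet space, and hence a Baire space. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

Dispersion at all prices and types is not generic, however large $k$ is. As prices vary, the utility difference between two local optima can have a critical point in $a$ just when it vanishes, and small perturbations do not remove this. But when $k$ is large, so few types are close to such failures that they do no harm. Put
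\[
K(m,\ell)=\binom{\ell+m-1}{m}+(m+2)(\ell+m+1).
\]

\begin{restatable}{thm}{GenericThm}\label{t:generic}
Let $m\geq1$ and $k\ge K(m,\ell)$. For a generic increasing family, and for every density, mean demand is defined and of class $C^{m-1,1}$ on all of $\R^\ell_{++}$.
\end{restatable}

There are no exceptional prices, and the generic set does not depend on the density. If prices and types are confined to fixed compact sets, the proof gives an open dense set of families. Taking $m=2$, Debreu's suggestion holds for generic families with at least $\ell(\ell+1)/2+4\ell+12$ parameters. Taking $m=r+1$ gives $C^r$ mean demand.

\section{Objection 1: Too many parameters}\label{s:obj1}

One might suspect that the need for many parameters comes from the proof, and that one or two would do for a generic family. They would not.

\begin{restatable}{thm}{LowerThm}\label{t:lower}
For all $\ell\ge2$ and $k\ge1$ there are a density and a non-empty open set of increasing families whose mean demand is not $C^r$ for any integer $r\ge k/2$.
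\end{restatable}

So generic $C^r$ smoothness requires $k>2r$, and no finite number of parameters makes mean demand generically $C^\infty$. There remains a gap between this lower bound and $K(r+1,\ell)$, which I do not claim is optimal.

\section{Objection 2: Equal wealth}\label{s:obj2}

In an exchange economy, wealth differs between people and depends on prices. This causes no difficulty. Let endowments $\omega$ have any distribution $\pi$ on a compact subset of $\R^\ell_+\setminus\{0\}$. Let tastes have conditional densities $\rho_\omega$, supported in a common compact set, with each derivative bounded uniformly in $\omega$. If $F_\omega$ is the mean demand associated with $\rho_\omega$ at wealth $1$, then market demand is
\[
\int F_\omega\Bigl(\frac{p}{p\cdot\omega}\Bigr)\,\pi(d\omega).
\]
The estimates in the appendix depend on the density only through a compact set containing its support and bounds on its derivatives. They are therefore uniform in $\omega$. So market demand is $C^{m-1,1}$ both for families that are $m$-dispersed everywhere and for the generic families of Theorem \ref{t:generic}. Endowments need not be dispersed, nor independent of tastes.

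\section{Other implications}\label{s:other}

\subsection{Small taste shocks}

A simple way to disperse a preference is to add a random polynomial to its utility function. In this case one gains an extra derivative.

\begin{restatable}{cor}{ShockCor}\label{c:shock}
Let $u(x,a)=u_0(x)+\sum_{1\le|\alpha|\le m}a_\alpha x^\alpha$, where $u_0$ is any smooth function. Then $u$ is $m$-dispersed everywhere, and for every density mean demand is of class $C^{m,1}$.
\end{restatable}

In particular, arbitrarily small linear taste shocks give $C^1$ mean demand, whatever the non-convexities of $u_0$.

\subsection{Determinacy}

With fixed incomes and supply vector $y$, equilibrium prices solve $F(p)=y$. When $F$ is $C^1$, Sard's theorem and the inverse function theorem apply. For almost every $y$, each equilibrium is then isolated and varies differentiably with supply. The usual comparative statics are thus available without convex preferences.

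\section{Conclusion}

Aggregation smooths non-convex demand to any given finite order, both under an explicit rank condition and generically once tastes vary in enough dimensions. The degree of smoothness guaranteed by the rank condition has been determined exactly. Three questions remain: (1) the least number of parameters for which $C^r$ mean demand is generic; (2) the least differentiability of utilities and densities that the results require; and (3) the rate at which large finite samples inherit the behaviour of the smooth limit.

\appendix

\section{Results}

Put $n=\ell-1$ and $\Delta=\{s\in\R^n_+:\sum_i s^i\le1\}$. Budget shares identify every budget set with $\Delta$, through
\[
x(s,p)=\Bigl(\frac{s^1}{p_1},\dots,\frac{s^n}{p_n},\frac{1-\sum_i s^i}{p_\ell}\Bigr).
\]
Write
\[
z=(p,a),\qquad f(s,z)=u(x(s,p),a),\qquad \phi_0=1,\qquad \phi_l=\partial f/\partial a_l\quad(1\le l\le k).
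\]
A \emph{maximizer at $z$} is a maximizer of $f(\cdot,z)$ on $\Delta$. When unique, it is denoted $s^*(z)$.

Fix a compact set $Z\subset\R^\ell_{++}\times\R^k$. Let $B\subset Z$ be an open ball of radius $\delta\le1$, and let $S\subset\Delta$ be a compact set containing all maximizers at all $z\in B$. An \emph{interpolator} on $(S,B)$ is a collection of linear maps
\[
L(\bs,z)=(L_0,\dots,L_k)\colon C^\infty(\Delta)\to\R^{k+1},\qquad \bs=(s_0,\dots,s_m)\in\Delta^{m+1},\ z\in B,
\]
such that, for every $h$, the vector $L(\bs,z)h$ is smooth in $(\bs,z)$ and
\begin{align}
&h(s_i)=\sum_{l=0}^k (L_lh)\,\phi_l(s_i,z)\qquad(\bs\in S^{m+1},\ 0\le i\le m),\label{e:I1}\\
&\bigl|\partial^\alpha_{\bs,z}L(\bs,z)h\bigr|\le C_\alpha\,\delta^{-1-|\alpha|}\,\|h\|_{C^{m+|\alpha|}(\Delta)}\qquad\text{for all }\alpha.\label{e:I2}
\end{align}
Say that a smooth function, form or vector field has \emph{size $\lambda$} if each derivative $\partial^\alpha$ of its coefficients, in all variables, is bounded by $C_\alpha\delta^{-\lambda-|\alpha|}$.

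Theorems \ref{t:main} and \ref{t:generic} both rest on the next estimate.

\begin{lemma}\label{l:main}
Let $1\le m\le k$, and suppose there is an interpolator on $(S,B)$. Let $g$ be a smooth function of size $0$ on $\Delta\times B$ that vanishes for $z$ outside a compact subset of $B$. Then, for every $p$, the maximizer is unique for almost every $a$ with $(p,a)\in B$. Moreover, the function
\[
H(p)=\int g(s^*(p,a),p,a)\,da
\]
satisfies $\|H\|_{C^{m-1,1}}\le C\delta^{k-N}$, where $N=m^2+4m+1$. The constant $C$ depends only on $u$, $Z$, $m$ and the constants $C_\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1: logit choice.} The function $V(z)=\max_{\Delta}f(\cdot,z)$ is locally Lipschitz. So, for fixed $p$, it is differentiable in $a$ almost everywhere. At such a point every maximizer $s$ satisfies $\nabla_af(s,z)=\nabla_aV(z)$. By \eqref{e:I1} with $h$ linear, $\nabla_af(\cdot,z)$ is injective on $S$. This proves the uniqueness claim.

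Choose a probability measure $\nu$ with support $S$, and for $\beta>0$ put
\[
V_\beta(z)=\frac1\beta\log\int e^{\beta f(s,z)}\nu(ds),\qquad w(s,z)=e^{\beta(f(s,z)-V_\beta(z))}.
\]
For fixed $z$, let $\E$ denote expectation over independent points $s_0,s_1,\dots$ with law $w(\cdot,z)\nu$. When the maximizer is unique, this law converges to the point mass at $s^*(z)$ as $\beta\to\infty$. By dominated convergence,
\[
H_\beta(p):=\int\E\, g(s_0,p,a)\,da\longrightarrow H(p)
\]
for every $p$. By the Arzel\`a--Ascoli theorem, it suffices to bound the derivatives of $H_\beta$ of orders $0,\dots,m$ by $C\delta^{k-N}$, uniformly in $\beta$.

\emph{Step 2: forms.} Below, $d$ is the exterior derivative in $z$ alone, and $f_i=f(s_i,z)$, $w_i=w(s_i,z)$. A \emph{$j$-cochain} is a differential form $G(s_0,\dots,s_j)$ on $B$ that depends smoothly and antisymmetrically on $(s_0,\dots,s_j)\in\Delta^{j+1}$ and vanishes for $z$ outside a compact subset of $B$. Its coboundary is the $(j+1)$-cochain
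\[
\cd G(s_0,\dots,s_{j+1})=\sum_{i=0}^{j+1}(-1)^iG(s_0,\dots,\widehat{s_i},\dots,s_{j+1}),
\]
where the hat marks an omission. Define a form on $B$ by
\[
W(G)=\int w_0\,dw_1\wedge\dots\wedge dw_j\wedge G\ \ \nu(ds_0)\cdots\nu(ds_j).
\]
We have $\int w\,d\nu=1$, and so the $\nu$-integral of $dw$ is zero. Hence only the term $i=0$ contributes to $W(\cd G)$, which therefore equals the integral of $dw_0\wedge\dots\wedge dw_j\wedge G$. It follows that
\begin{equation}\label{e:dW}
dW(G)=W(\cd G)+(-1)^jW(dG).
\end{equation}
Next, $dw_i=\beta w_i\eta_i$ with $\eta_i=df_i-dV_\beta$. Put $\theta_0=1$ and
\[
\theta_j=(df_1-df_0)\wedge\dots\wedge(df_j-df_0)=\sum_{i=0}^j(-1)^i\eta_0\wedge\dots\wedge\widehat{\eta_i}\wedge\dots\wedge\eta_j .
\]
Since $G$ is antisymmetric, the $j+1$ terms of this sum contribute equally to $\E[\theta_j\wedge G]$. Thus
\begin{equation}\label{e:W}
W(G)=\frac{\beta^j}{j+1}\,\E[\theta_j\wedge G].
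\end{equation}
For a compactly supported $k$-form $\omega$ on $B$, let $I\omega(p)$ be its integral over the fibre $\{p\}\times\R^k$. Then $H_\beta=IW(G_0)$, where $G_0$ is the $0$-cochain $g\,da_1\wedge\dots\wedge da_k$.

\emph{Step 3: differentiation.} Fix a price coordinate $p_b$ and write $\partial_b=\partial/\partial p_b$. For $0\le j\le m$, pad $(s_0,\dots,s_j)$ to length $m+1$ by repeating its last entry. Apply the corresponding $(L_1,\dots,L_k)$ to $\partial_bf(\cdot,z)$, and average over all orderings of $s_0,\dots,s_j$. Call the result $(c_1,\dots,c_k)$, and put
\[
X_j=\partial_b-\sum_{l=1}^kc_l\frac{\partial}{\partial a_l}.
\]
This vector field on $B$ depends symmetrically on $s_0,\dots,s_j$, and it has size $1$ by \eqref{e:I2}. If all $s_i\in S$, then $df_i(X_j)$ is independent of $i$, by \eqref{e:I1}. So the contraction $\iota_{X_j}\theta_j$ vanishes.

Let $G'$ be a $j$-cochain of degree $k+1-j$. If a $(k+1)$-form is contracted with a vector tangent to a $k$-dimensional fibre, the result restricts to zero on that fibre. Hence, on each fibre and for $s_i\in S$,
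\[
\iota_{\partial_b}(\theta_j\wedge G')=\iota_{X_j}(\theta_j\wedge G')=(-1)^j\theta_j\wedge\iota_{X_j}G'.
\]
As $X_j$ is symmetric, $\iota_{X_j}G'$ is again a $j$-cochain. So \eqref{e:W} gives
\[
I\bigl(\iota_{\partial_b}W(G')\bigr)=(-1)^jIW(\iota_{X_j}G').
\]
Cartan's formula and Stokes' theorem give $\partial_bI\omega=I(\iota_{\partial_b}d\omega)$. Combining these facts with \eqref{e:dW}, for any $j$-cochain $G$ of degree $k-j$ with $j<m$ we obtain
\begin{equation}\label{e:rec}
\partial_b\,IW(G)=IW(\iota_{X_j}dG)+(-1)^{j+1}IW(\iota_{X_{j+1}}\cd G).
\end{equation}
If $G$ has size $\lambda$, the two cochains on the right have sizes $\lambda+2$ and $\lambda+1$. By induction, a derivative of $H_\beta$ of order $t\le m$ is a sum of $2^t$ terms $\pm IW(G)$. In each term $G$ is a $j$-cochain of degree $k-j$ and size $2t-j$, for some $j\le t$, and \emph{$G$ does not depend on $\beta$}.

\emph{Step 4: division.} Consider one such $G$, and let
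\[
\Theta=\bigl|(\nabla_af_1-\nabla_af_0)\wedge\dots\wedge(\nabla_af_j-\nabla_af_0)\bigr|
\]
be the norm of the restriction of $\theta_j$ to the fibre. I claim that, on $S^{j+1}\times B$,
\begin{equation}\label{e:div}
|G|\le C\delta^{-(2t-j)-(m+1)(j+1)}\,\Theta.
\end{equation}
Fix $z$ and the tuple $(s_0,\dots,s_j)$, and take the functionals $L_l$ belonging to the padded tuple. Let $\tilde G$ be one coefficient of $G$ at $z$, regarded as a function on $\Delta^{j+1}$. Apply one functional in each variable, to get numbers
\[
T_{l_0\dots l_j}=(L_{l_0}\otimes\dots\otimes L_{l_j})\tilde G .
\]
Each $L_l$ has norm at most $C\delta^{-1}$ for the $C^m$ norm. So the order of application is immaterial, $T$ is antisymmetric in its indices, and
\[
|T|\le C\delta^{-(j+1)}\|\tilde G\|_{C^{m(j+1)}}\le C\delta^{-(2t-j)-(m+1)(j+1)}.
\]
Using \eqref{e:I1} in each variable,
\[
\tilde G(s_0,\dots,s_j)=\sum_{l_0<\dots<l_j}T_{l_0\dots l_j}\det\bigl(\phi_{l_i}(s_{i'},z)\bigr)_{0\le i,i'\le j}.
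\]
These determinants are the coordinates of $(1,\nabla_af_0)\wedge\dots\wedge(1,\nabla_af_j)$. Subtracting the first factor from the others shows that this has norm at most $|(1,\nabla_af_0)|\,\Theta$. This proves \eqref{e:div}.

\emph{Step 5: convexity.} Let $B_p=\{a:(p,a)\in B\}$. By \eqref{e:W} and \eqref{e:div},
\begin{equation}\label{e:almost}
|IW(G)(p)|\le C\delta^{-(2t-j)-(m+1)(j+1)}\int_{B_p}\beta^j\,\E\,\Theta^2\,da .
\end{equation}
Let $\Gamma$ be the covariance matrix of $\nabla_af_0$. Let $e_j(\Gamma)$ be the sum of its principal minors of order $j$, with $e_0=1$. The restrictions of the $\eta_i$ to the fibre are independent and centred, with covariance $\Gamma$. So the $j+1$ terms in the expansion of $\theta_j$ are orthogonal in mean square there, and each has mean square $j!\,e_j(\Gamma)$. Therefore $\E\,\Theta^2=(j+1)!\,e_j(\Gamma)$.

Now
\[
\nabla_aV_\beta=\E\nabla_af_0,\qquad \nabla_a^2V_\beta=\E\nabla_a^2f_0+\beta\Gamma.
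\]
Let $\Lambda$ bound the norm of $\nabla_a^2f$ on $\Delta\times Z$, and put $U(a)=V_\beta(p,a)+\Lambda|a|^2/2$. Then $\nabla^2U\succeq\beta\Gamma\succeq0$ on $B_p$, and $|\nabla U|\le C$ uniformly in $\beta$. The map $a\mapsto a+\delta\nabla U(a)$ is thus injective on $B_p$, and its image has diameter at most $C\delta$. Its Jacobian determinant is at least $\det(\mathrm{Id}+\delta\beta\Gamma)\ge(\delta\beta)^je_j(\Gamma)$. By change of variables,
\[
\int_{B_p}\beta^je_j(\Gamma)\,da\le C\delta^{k-j}.
\]
So \eqref{e:almost} is at most $C\delta^{k-2t-(m+1)(j+1)}$. Since $j\le t\le m$, this is at most $C\delta^{k-N}$.
\end{proof}

To construct interpolators we need Kergin's operator. Its relevant properties have a short proof.

\begin{lemma}[Kergin]\label{l:kergin}
For $\bs=(s_0,\dots,s_j)\in(\R^n)^{j+1}$ there is a linear map $\Pi_\bs$ from smooth functions to polynomials of degree at most $j$, with these properties.
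\begin{enumerate}
\item[(a)] $\Pi_\bs h$ agrees with $h$ at each $s_i$, and $\Pi_\bs$ fixes polynomials of degree at most $j$.
\item[(b)] If all $s_i$ equal $y$, then $\Pi_\bs h$ is the Taylor polynomial of $h$ of degree $j$ at $y$.
\item[(c)] The coefficients of $\Pi_\bs h$ are smooth in $\bs$. On $\Delta^{j+1}$, their derivatives of order $r\geq0$ are bounded by $C_r\|h\|_{C^{j+r}(\Delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h(s)=h(s_0)+\sum_i(s^i-s_0^i)h_i(s)$, where $h_i(s)=\int_0^1\partial_ih(s_0+\tau(s-s_0))\,d\tau$. Define $\Pi_{s_0}h=h(s_0)$ and, recursively,
\[
\Pi_{s_0,\dots,s_j}h(s)=h(s_0)+\sum_i(s^i-s_0^i)\,\Pi_{s_1,\dots,s_j}h_i(s).
\]
Then $h-\Pi_\bs h=\sum_i(s^i-s_0^i)(h_i-\Pi_{s_1,\dots,s_j}h_i)$, and (a) follows by induction. If all points equal $y$, the same induction shows that this difference is $O(|s-y|^{j+1})$, giving (b). Finally, unwind the recursion. Each coefficient is a finite sum of polynomials in $\bs$ times weighted integrals of derivatives of $h$, of order at most $j$, evaluated at convex combinations of the $s_i$. This gives (c).
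\end{proof}

\MainThm*

\begin{proof}
We prove slightly more. Let $A$ be compact, with $u$ being $m$-dispersed on $\{p_0\}\times A$. Let $g(s,p,a)$ be any smooth function that vanishes for $a\notin A$. Then $\int g(s^*,p,a)\,da$ is defined and $C^{m-1,1}$ near $p_0$. The theorem is the case $g=x_i(s,p)\rho(a)$. Note that the case $q=1$ of dispersion forces $k\ge m$.

Fix $z_0\in\{p_0\}\times A$, and let $O$ be the compact set of maximizers at $z_0$. Given $\bar\bs\in O^{m+1}$, partition $\{0,\dots,m\}$ into blocks $J_1,\dots,J_q$ according to which entries of $\bar\bs$ are equal. For $\bs\in\Delta^{m+1}$ put
\[
P(\bs)h=(\Pi_{\bs|J_1}h,\dots,\Pi_{\bs|J_q}h).
\]
This takes values in the product of the spaces of polynomials of degree less than $|J_i|$. The linear map $c\mapsto P(\bs)\sum_{l=0}^kc_l\phi_l(\cdot,z)$ depends smoothly on $(\bs,z)$. By dispersion and Lemma \ref{l:kergin}(b), it is onto at $(\bar\bs,z_0)$. So it has a smooth right inverse $R(\bs,z)$ on a product neighbourhood of that point. Put $L=RP$ there. Then $P(\bs)$ annihilates $h-\sum_l(L_lh)\phi_l$, so the identity in \eqref{e:I1} holds on this neighbourhood, by Lemma \ref{l:kergin}(a).

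Cover $O^{m+1}\times\{z_0\}$ by finitely many such neighbourhoods. Combine their maps $L$ using smooth cutoffs in $\bs$ that sum to $1$ near $O^{m+1}$. The result satisfies \eqref{e:I1} if $S$ is a small compact neighbourhood of $O$ in $\Delta$ and $B$ is a small ball around $z_0$. By upper hemicontinuity, after shrinking $B$, the set $S$ contains all maximizers at points of $B$. The bounds \eqref{e:I2} hold for this fixed ball by compactness and Lemma \ref{l:kergin}(c). Thus $(S,B)$ has an interpolator.

Finally, cover $\{p_0\}\times A$ by finitely many such balls. Take smooth cutoffs $\chi$, compactly supported in them, that sum to $1$ near $\{p_0\}\times A$, and apply Lemma \ref{l:main} to each $\chi g$.
\end{proof}

The examples for Theorems \ref{t:sharp} and \ref{t:lower} use a common construction. Given a smooth function $h(y,t,a)$ with $y\in\R^n$ and $t\in\R$, put
\begin{equation}\label{e:embed}
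u(x,a)=\Lambda\sum_ix_i+\chi(x,a)\,h\Bigl(x_1,\dots,x_n,\ \sum_ix_i-1,\ a\Bigr).
\end{equation}
Here $\chi$ is smooth, compactly supported, and equal to $1$ when $|x|,|a|\le3$, and $\Lambda$ is large enough to make $u$ increasing. Let $p(t)=(1,\dots,1)/(1+t)$. For small $(t,a)$, type $a$ at prices $p(t)$ maximizes $h(\cdot,t,a)$ over $y=(x_1,\dots,x_n)\in(1+t)\Delta$.

\SharpThm*

\begin{proof}
Choose distinct $y_0,\dots,y_{m+1}\in(0,1)$. Let $p_0=p(0)$, and use \eqref{e:embed} with
\[
h(y,t,a)=-\prod_{j=0}^{m+1}(y-y_j)^2+ty+\sum_{l=1}^ma_le^{ly}.
\]
A non-zero combination of $1,e^y,\dots,e^{my}$ has at most $m$ real zeros, counted with multiplicity. So the linear map $\R^{m+1}\to\R^{m+1}$ in the definition of dispersion is injective, and hence onto. Thus $u$ is $m$-dispersed at $(p_0,a)$ for $|a|\le1$. Let $\rho$ be supported in a sufficiently small neighbourhood of $0$, with $\rho(0)>0$.

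For small $(t,a)$, every optimum is one of $m+2$ non-degenerate local maxima $y_j(t,a)$ near the $y_j$. These and their values $v_j(t,a)$ are smooth. At the origin,
\[
v_j=0,\qquad dv_j=y_j\,dt+\sum_le^{ly_j}\,da_l .
\]
By Rolle's theorem, a non-zero combination of $1,y,e^y,\dots,e^{my}$ has at most $m+1$ zeros. So the matrix with rows $(1,y_j,e^{y_j},\dots,e^{my_j})$ is invertible. Let $J$ be the absolute value of its determinant, and define $\lambda_0,\dots,\lambda_{m+1}$ by
\[
\sum_j\lambda_jy_j=1,\qquad \sum_j\lambda_je^{ly_j}=0\quad(0\le l\le m).
\]
No $\lambda_j$ is zero, since otherwise a Vandermonde determinant would force all of them to be zero.

Fix $j$, and put $\zeta_i=\lambda_i(v_i-v_j)$ for $i\ne j$. These $m+1$ functions are local coordinates in $(t,a)$-space. At the origin their Jacobian has absolute value $J\prod_{i\ne j}|\lambda_i|$, and $dt=\sum_{i\ne j}d\zeta_i$. So any $m$ of them, together with $t$, are also local coordinates. Consequently, the integral in $a$ of $y_j(t,a)\rho(a)$ times at most $m$ of the indicators $\mathbf 1\{\zeta_i>0\}$ is smooth in $t$ near $0$.

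The $j$th local maximum beats the $i$th when $\zeta_i>0$ if $\lambda_i<0$, and when $\zeta_i<0$ if $\lambda_i>0$. In the second case write the indicator as $1-\mathbf 1\{\zeta_i>0\}$, which is valid for almost every $a$. Expanding the product, the contribution of the $j$th local maximum to $F_1(p(t))$ is a smooth function plus
\[
\prod_{i\ne j}\sgn(-\lambda_i)\int\mathbf 1\{\zeta_i>0\text{ for all }i\ne j\}\,y_j(t,a)\rho(a)\,da .
\]
On the region where all $\zeta_i>0$, we have $t=(1+o(1))\sum_i\zeta_i$ near the origin. So the integral vanishes for $t\le0$. As $t\downarrow0$, its domain, rescaled by $1/t$, converges to a simplex of volume $1/(m!\,J\prod_{i\ne j}|\lambda_i|)$.

Summing over $j$, the function $F_1(p(t))$ differs from a smooth function by one that is zero for $t\le0$ and equals $(\kappa+o(1))t^m$ as $t\downarrow0$. Here
\[
\kappa=\frac{\rho(0)}{m!\,J}\sum_j\frac{y_j}{\prod_{i\ne j}(-\lambda_i)}=-\frac{\rho(0)}{m!\,J\prod_i(-\lambda_i)}\ne0 .
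\]
Such a function is not $C^m$.
\end{proof}

\GenericThm*

\begin{proof}
Fix compact boxes $Z_0=P\times A$ and $Z$ in $\R^\ell_{++}\times\R^k$, with $Z_0$ in the interior of $Z$. We find an open dense set of increasing families for which mean demand is defined and $C^{m-1,1}$ on $P$, for every density supported in $A$. Exhausting $\R^\ell_{++}\times\R^k$ by a sequence of boxes then proves the theorem.

Let $D=\binom{n+m}{m}-1$. For $\bs\in(\R^n)^{m+1}$, let $\Pi'_\bs h\in\R^D$ list the non-constant coefficients of $\Pi_\bs h$. Let $M(\bs,z)$ be the $D\times k$ matrix with columns $\Pi'_\bs\phi_l(\cdot,z)$, $1\le l\le k$. Let $\sigma(\bs,z)$ be its $D$th, that is smallest, singular value. Put $Y=\Delta^{m+1}\times Z$. Call $u$ \emph{good} if, at every point of $Y$, the map $M$ is transverse to each manifold of matrices of fixed rank.

\emph{Step 1: good families are open and dense.} Perturb $u$ by $\chi(x,a)\sum_la_lQ_l(x)$, where the $Q_l$ are polynomials of degree at most $m$. Here $\chi$ is a smooth, compactly supported function equal to $1$ near $\{(x(s,p),a):s\in\Delta,\ (p,a)\in Z\}$. Small perturbations of this kind keep $u$ increasing. Near $Y$, by Lemma \ref{l:kergin}(a), they add the non-constant coefficients of $Q_l(x(\cdot,p))$ to the $l$th column of $M$. These coefficients can be arbitrary, so $M$ is a submersion as a function of $Q$. By the parametric transversality theorem, almost every $Q$ gives a good family. This proves density.

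Suppose $M$ has rank $D-j$ at a point of $Y$, with $j\ge1$. After permuting rows and columns, write it in blocks, with $M_{11}$ invertible of order $D-j$. Near that point, define the $j\times(k-D+j)$ matrix
\[
R=M_{22}-M_{21}M_{11}^{-1}M_{12}
\]
(with $R=M$ if $j=D$). In the coordinates $(M_{11},M_{12},M_{21},R)$, the rank of $M$ is $D-j+\operatorname{rank}R$. So transversality at the point says exactly that $R$ is a submersion there. This persists at nearby points and for nearby families, and it implies transversality to every rank manifold. Full rank also persists. Since $Y$ is compact, goodness is open.

\emph{Step 2: few types are nearly degenerate.} From now on let $u$ be good. Near a point as above, row and column operations that are bounded and have bounded inverses turn $M$ into the block diagonal matrix with blocks $M_{11}$ and $R$. So, for small $\varepsilon$, if $\sigma\le\varepsilon$ then the smallest singular value of $R$ is at most $C\varepsilon$. Some row of $R$ then lies within $C\varepsilon$ of the span of the other $j-1$ rows, and this span has codimension at least $k-D+1$. By Fubini's theorem, such matrices have measure $O(\varepsilon^{k-D+1})$ in any bounded set. Since $R$ is a submersion and $Y$ is compact,
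\[
\vol\{(\bs,z)\in Y:\sigma(\bs,z)\le\varepsilon\}\le C\varepsilon^{k-D+1}.
\]
Put $\sigma_*(z)=\min_{\bs\in\Delta^{m+1}}\sigma(\bs,z)$. Both $\sigma$ and $\sigma_*$ are Lipschitz. If $\sigma_*(z)\le\varepsilon\le1$, then $\sigma(\cdot,z)\le C\varepsilon$ on a subset of $\Delta^{m+1}$ of volume at least $C^{-1}\varepsilon^{n(m+1)}$. Hence
\begin{equation}\label{e:vol}
\vol\{z\in Z:\sigma_*(z)\le\varepsilon\}\le C\varepsilon^{k+\ell-\gamma},\qquad \gamma:=D-1+\ell+n(m+1).
\end{equation}
One checks that $K(m,\ell)=N+\gamma+4$, so $k>N+\gamma$.

For every $p\in P$, the set $\{a\in A:\sigma_*(p,a)=0\}$ is null. Indeed, its product with the $\varepsilon$-ball around $p$ lies in $\{\sigma_*\le C\varepsilon\}$. By \eqref{e:vol}, its volume is therefore $O(\varepsilon^{k-\gamma})$ for all small $\varepsilon$.

\emph{Step 3: interpolators.} Put $\delta(z)=\kappa\sigma_*(z)$. Choose $\kappa>0$ so small that $\delta\le1$, that $\delta$ is $\frac14$-Lipschitz, and that the ball of radius $\delta(z)$ around any $z\in Z_0$ lies in $Z$. Consider such a ball $B$, of radius $\delta>0$. On $\Delta^{m+1}\times B$, the right inverse $M^+=M^{\mathsf T}(MM^{\mathsf T})^{-1}$ has norm at most $C/\delta$. Let $E=\mathrm{Id}-M^+M$, an orthogonal projection. For any partial derivative $\partial$,
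\begin{align*}
\partial M^+&=-M^+(\partial M)M^++E(\partial M)^{\mathsf T}(M^+)^{\mathsf T}M^+,\\
\partial E&=-M^+(\partial M)E-\bigl(M^+(\partial M)E\bigr)^{\mathsf T}.
\end{align*}
Each differentiation thus adds at most one factor of $M^+$ or its transpose. So $M^+$ has size $1$, with constants independent of the ball. Define
\[
(L_1h,\dots,L_kh)=M^+\Pi'_\bs h,\qquad L_0h=h(s_0)-\sum_{l=1}^k(L_lh)\phi_l(s_0,z).
\]
Then $\Pi_\bs\bigl(h-\sum_{l\ge1}(L_lh)\phi_l\bigr)$ is constant, so Lemma \ref{l:kergin}(a) gives \eqref{e:I1} with $S=\Delta$. Lemma \ref{l:kergin}(c) gives \eqref{e:I2}. Hence $L$ is an interpolator on $(\Delta,B)$, with constants independent of the ball.

\emph{Step 4: summation.} Apply Whitney's covering construction to the Lipschitz radius function $\delta(z)$ \citep[\S1.4]{hormander}. It gives countably many of these balls $B_i$, of radii $\delta_i$, with bounded overlap. It also gives smooth functions $\chi_i$, compactly supported in $B_i$, with $|\partial^\alpha\chi_i|\le C_\alpha\delta_i^{-|\alpha|}$, that sum to $1$ on $Z_0\cap\{\sigma_*>0\}$.

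Let $\rho$ be supported in $A$. Apply Lemma \ref{l:main} to the components of $\chi_i(z)\rho(a)x(s,p)$, obtaining vector-valued functions $H_i$. By the last assertion of Step 2, mean demand is defined at every $p\in P$ and equals $\sum_iH_i(p)$.

A ball with $\varepsilon/2<\delta_i\le\varepsilon$ lies in $\{\sigma_*\le C\varepsilon\}$. By \eqref{e:vol} and bounded overlap, there are at most $C\varepsilon^{-\gamma}$ such balls. Therefore
\[
\sum_i\|H_i\|_{C^{m-1,1}}\le C\sum_i\delta_i^{k-N}\le C\sum_{r=0}^\infty2^{-r(k-N-\gamma)}<\infty.
\]
So $F$ is $C^{m-1,1}$ on $P$.
\end{proof}

\LowerThm*

\begin{proof}
Choose interior points $y^0,y^1$ of $\Delta$ whose first coordinates satisfy $y^1_1>y^0_1$. Use \eqref{e:embed} with
\[
h(y,t,a)=-|y-y^0|^2\,|y-y^1|^2+(t-|a|^2)\,y_1 .
\]
For $|t|,|a|\le\varepsilon$, with $\varepsilon$ small, every optimum is one of two non-degenerate local maxima $y^0(t,a)$ and $y^1(t,a)$. The latter has the larger first coordinate. Let $\psi(t,a)$ be the utility of the latter minus that of the former. It is a smooth function of $t-|a|^2$, vanishing at $0$ with derivative $y^1_1-y^0_1>0$. After shrinking $\varepsilon$, we therefore have $\partial_t\psi>0$ and $\nabla_a^2\psi$ negative definite throughout. The origin is a non-degenerate solution of $\psi=0$, $\nabla_a\psi=0$. Fix a density supported in $\{|a|<\varepsilon\}$ with $\rho(0)>0$.

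For all families in a small neighbourhood of $u$, the two local maxima and the stated inequalities persist. By the implicit function theorem, so does a solution $(t_*,a_*)$ of $\psi=0$, $\nabla_a\psi=0$, with $\rho(a_*)>0$. For each such family and each $|t|\le\varepsilon$, the strictly concave function $\psi(t,\cdot)$ has a null zero set, and
\[
F_1(p(t))=\int y^0_1(t,a)\rho(a)\,da+\int_{\psi(t,a)>0}\bigl(y^1_1(t,a)-y^0_1(t,a)\bigr)\rho(a)\,da .
\]
The first term is smooth. The second vanishes for $t\le t_*$. For $t$ slightly above $t_*$, its domain lies between two balls around $a_*$ with radii proportional to $\sqrt{t-t_*}$, so it is at least a positive multiple of $(t-t_*)^{k/2}$. But a $C^r$ function that vanishes for $t\le t_*$ is $o((t-t_*)^r)$. Hence $F$ is not $C^r$ if $r\ge k/2$.
\end{proof}

\ShockCor*

\begin{proof}
The functions \eqref{e:span} are all the polynomials of degree at most $m$. Take bundles $x^1,\dots,x^q$ and multiplicities as in the definition of dispersion, and fix $i$. For each $j\ne i$ choose an affine function $A_j$ that vanishes at $x^j$ but not at $x^i$. Consider $Q\prod_{j\ne i}A_j^{m_j}$, where $Q$ is a polynomial of degree less than $m_i$. It has degree at most $m$, and it vanishes to order $m_j$ at each $x^j$ with $j\ne i$. Its Taylor polynomial of degree $m_i-1$ at $x^i$ can be prescribed by choosing $Q$. Summing over $i$ proves dispersion.

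The function $V(z)=\max_\Delta f(\cdot,z)$ is locally Lipschitz. By the envelope theorem it is differentiable wherever the maximizer is unique, with $\nabla V(z)=\nabla_zf(s^*,z)$. Let $a_i$ denote the coefficient of the monomial $x_i$. Then $\partial V/\partial a_i=x_i^*$ for almost every $a$, and integration by parts gives
\[
F_i(p)=-\int V(p,a)\frac{\partial\rho}{\partial a_i}(a)\,da .
\]
At every $p$ the maximizer is unique for almost every $a$. So dominated convergence gives
\[
\frac{\partial F_i}{\partial p_b}(p)=-\int\frac{\partial f}{\partial p_b}(s^*,p,a)\,\frac{\partial\rho}{\partial a_i}(a)\,da .
\]
The right side is $C^{m-1,1}$, by the statement at the start of the proof of Theorem \ref{t:main}. Hence $F$ is $C^{m,1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Allen(1982)]{allen}
Allen, B. (1982). A non-parametric approach to smoothing by aggregation over preferences. \emph{Journal of Mathematical Economics} 10, 279--297.

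\bibitem[Ancona and Letendre(2025)]{al}
Ancona, M. and T. Letendre (2025). Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. \emph{Analysis \& PDE} 18.

\bibitem[Araujo and Mas-Colell(1978)]{araujo}
Araujo, A. and A. Mas-Colell (1978). Notes on the smoothing of aggregate demand. \emph{Journal of Mathematical Economics} 5, 113--127.

\bibitem[Aza\"is and Wschebor(2009)]{aw}
Aza\"is, J.-M. and M. Wschebor (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

\bibitem[Colesanti and Hug(2000)]{ch}
Colesanti, A. and D. Hug (2000). Hessian measures of semi-convex functions and applications to support measures of convex bodies. \emph{Manuscripta Mathematica} 101, 209--238.

\bibitem[Debreu(1972)]{debreu}
Debreu, G. (1972). Smooth preferences. \emph{Econometrica} 40, 603--615.

\bibitem[Dierker et~al.(1980a)]{ddta}
Dierker, E., H. Dierker, and W. Trockel (1980a). Continuous mean demand functions derived from non-convex preferences. \emph{Journal of Mathematical Economics} 7, 27--33.

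\bibitem[Dierker et~al.(1980b)]{ddtb}
Dierker, E., H. Dierker, and W. Trockel (1980b). Smoothing demand by aggregation with respect to wealth. \emph{Journal of Mathematical Economics} 7, 227--247.

\bibitem[Dierker et~al.(1984)]{ddtc}
Dierker, E., H. Dierker, and W. Trockel (1984). Price-dispersed preferences and $C^1$ mean demand. \emph{Journal of Mathematical Economics} 13, 11--42.

\bibitem[Gass and Stecconi(2024)]{gs}
Gass, L. and M. Stecconi (2024). The number of critical points of a Gaussian field: finiteness of moments. \emph{Probability Theory and Related Fields} 190.

\bibitem[Hildenbrand(1980)]{hildenbrand}
Hildenbrand, W. (1980). On the uniqueness of mean demand for dispersed families of preferences. \emph{Econometrica} 48, 1703--1710.

\bibitem[H\"ormander(1983)]{hormander}
H\"ormander, L. (1983). \emph{The Analysis of Linear Partial Differential Operators I}. Springer.

\bibitem[Kergin(1980)]{kergin}
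Kergin, P. (1980). A natural interpolation of $C^K$ functions. \emph{Journal of Approximation Theory} 29, 278--293.

\bibitem[Kitagawa et~al.(2019)]{kmt}
Kitagawa, J., Q. M\'erigot, and B. Thibert (2019). Convergence of a Newton algorithm for semi-discrete optimal transport. \emph{Journal of the European Mathematical Society} 21, 2603--2651.

\bibitem[Sondermann(1975)]{sondermann}
Sondermann, D. (1975). Smoothing demand by aggregation. \emph{Journal of Mathematical Economics} 2, 201--223.

\bibitem[Trockel(1984)]{trockel}
Trockel, W. (1984). \emph{Market Demand: An Analysis of Large Economies with Non-Convex Preferences}. Springer.

\bibitem[Whitney(1957)]{whitney}
Whitney, H. (1957). \emph{Geometric Integration Theory}. Princeton University Press.

\end{thebibliography}

\end{document}
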